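\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\disc}{\mathrm{disc}}

\title{The Weyl law for the residual spectrum\\ of the symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $Sp(2n)$, $n\ge4$, over any number field and at any level, we find the asymptotic number of residual eigenvalues of the Laplacian up to $T^2$. Over $\Q$ it is $c\,T^{(n-1)^2}$ with an explicit $c>0$, while the number of cusp forms grows like $T^{n(n+1)}$. The cusp forms with a non-generic Arthur parameter obey a law with the same exponent. For $SO(2n+1)$ in level one, the two counting functions are, to leading order, those of the non-vanishing and of the vanishing central values in a family of $L$-functions. Arthur's classification is assumed.
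\end{abstract}

\section{Introduction}

Throughout, $k$ is a number field with $r_1$ real and $r_2$ complex places, and $G$ is the split group $Sp(2n)$ or $SO(2n+1)$ over $k$. Fix a maximal compact subgroup $K_\infty\subset G(k_\infty)$ and a compact open subgroup $K\subset G(\A_f)$. The discrete spectrum of the Laplacian on $G(k)\backslash G(\A)/K_\infty K$ consists of cusp forms and of residues of Eisenstein series. Let $N_\res(T)$ be the number of residual eigenvalues $\le T^2$, counted with multiplicity.

Let $N_\capp(T)$ be the same count for the cusp forms whose Arthur parameter is non-trivial on Arthur's $SL(2)$. These are the cusp forms whose Satake parameters have an exponent $\ge1/2$ at every unramified place. Under the Ramanujan conjecture for the groups $GL(N)$ they are all the non-tempered cusp forms.

Let $d$ be the dimension of the symmetric space. The cuspidal counting function is asymptotic to a multiple of $T^d$, by the work of Donnelly \cite{D}, Lindenstrauss and Venkatesh \cite{LV} and M\"uller \cite{Mu}. For the residual spectrum only upper bounds of the form $o(T^d)$ or $O(T^{d-\delta})$ seem to have been known in general; see \cite{Mu,FL2}.

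On the structural side, the residual spectrum of $GL(N)$ is described in \cite{MW1}, and the unramified part supported on the Borel subgroup in \cite{DHO,KO}. For classical groups M{\oe}glin \cite{M2,M3} related residues to Arthur parameters. In \cite{M3} she identifies them with the images $\pi^+$ of intertwining operators, for representations with cohomology at infinity. The representations counted by $N_\res(T)$ do not satisfy this hypothesis. Our result is the following. The metric is normalized in \ref{notation}, and $\kappa_d^{-1}=(4\pi)^{d/2}\Gamma(1+d/2)$.

\begin{thm}\label{main}
Let $G=Sp(2n)$ with $n\ge4$, and put
$$D=r_1(n-1)^2+r_2(n-1)(2n-3).$$
For every $K$ there are constants $c_\res(K)>0$ and $c_\capp(K)\ge0$ such that
$$N_\res(T)=c_\res(K)\,T^D+o(T^D),\qquad N_\capp(T)=c_\capp(K)\,T^D+o(T^D).$$
If $K$ is small enough, then $c_\capp(K)>0$. If $k=\Q$ and $K=G(\hat\Z)$, then $c_\capp(K)=0$ and
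$$c_\res(K)=\tfrac12\,\kappa_D\vol\bigl(H(\Z)\backslash X_H\bigr),$$
where $H$ is the split group $SO(2n-2)$ and $X_H$ is its symmetric space.
\end{thm}

The constants are given for every $K$ in \ref{constants}, as finite sums of Plancherel masses. For odd orthogonal groups the answer involves central values.

\begin{thm}\label{odd}
Let $G=SO(2n+1)$ with $n\ge2$, and put $D=r_1n(n-1)+r_2(n-1)(2n-1)$. Then $N_\res(T)+N_\capp(T)=O(T^D)$ for every $K$.

Suppose that $k=\Q$ and $K=G(\hat\Z)$. Let $\mathcal F(T)$ be the set of everywhere spherical cuspidal representations of $SO(2n-1)$ with eigenvalue $\le T^2$ and with cuspidal transfer to $GL(2n-2)$. Then $|\mathcal F(T)|\sim cT^D$ with $c>0$, and
\begin{align*}
N_\res(T)&=|\{\pi\in\mathcal F(T):L(1/2,\pi)\ne0\}|+o(T^D),\\
N_\capp(T)&=|\{\pi\in\mathcal F(T):L(1/2,\pi)=0\}|+o(T^D).
\end{align*}
\end{thm}

The proof has three steps. We first show that one shape of parameters dominates all the other non-generic shapes. For that shape the residues come from cuspidal data on a maximal parabolic, and the local operators can be evaluated inside their domain of convergence. This gives the description of \cite[\S7.1]{M3} with no hypothesis at infinity. Finally we count the parameters by a Weyl law with Hecke operators on a smaller group.

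Several of these ideas are borrowed. Counting by shapes of Arthur parameters is due, for cohomological representations of unitary groups in the level aspect, to Marshall and Shin \cite{MS} and to Dalal and Gerbelli-Gauthier \cite{DG}. Kala \cite{Ka} counted self-dual cusp forms through Weyl laws on classical groups. The approximation argument of \ref{finite} is in the spirit of \cite{Sa}. The Weyl law with Hecke operators is proved for split groups over $\Q$, with a remainder, by Finis and Matz \cite{FM}. We need it for quasi-split groups over $k$, and deduce it from \cite{Mu} in the appendix.

We use Arthur's classification \cite{A}, including the multiplicity formula. By \cite{AGIKMS} it is conditional only on the twisted weighted fundamental lemma. We do not use the Ramanujan conjecture. We do not classify the whole residual spectrum: we describe it up to a part of size $O(T^{D-1})$.

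\section{Notation and recollections}

\subsection{General notation}\label{notation}

Let $H$ be a quasi-split symplectic or special orthogonal group over $k$, and let $X_H=H(k_\infty)/K_\infty$. We normalize the invariant form at each archimedean place so that, for a split group, the spherical representation induced from $|\,|_v^{\nu_1}\otimes\cdots\otimes|\,|_v^{\nu_m}$ has Laplace eigenvalue $\sum_i(\rho_i^2-\nu_i^2)$. By the \emph{eigenvalue} of a representation we mean minus its Casimir eigenvalue. The Haar measure on $H(k_\infty)$ is the Riemannian measure of $X_H$ times the probability measure of $K_\infty$.

For a complex reductive group $\hat H$ put
$$D(\hat H)=r_1\,\frac{\dim\hat H+\operatorname{rank}\hat H}{2}+r_2\dim\hat H.$$
If $\hat H$ is the dual group of $H$, then $\dim X_H\le D(\hat H)$, with equality exactly when $H$ is split at all archimedean places. The exponents in Theorems \ref{main} and \ref{odd} are $D(SO(2n-2))$ and $D(Sp(2n-2))$.

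We use M\"uller's theorem \cite{Mu} in the following form.

\medskip\noindent
(W) {\sl Let $H$ be as above and semisimple, and put $d=\dim X_H$. Let $K'\subset H(\A_f)$ be neat and let $\mu$ be a $K_\infty$-type. The multiplicity of $\mu$ in the $K'$-fixed cusp forms of eigenvalue $\le T^2$ is asymptotic to $\kappa_d\,\dim\mu\,\vol\bigl(H(k)\backslash H(\A)/K_\infty K'\bigr)T^d$. The corresponding multiplicity in the residual spectrum is $o(T^d)$.}

\subsection{Global parameters}

A discrete parameter of $H$ is a formal sum $\psi=\boxplus_i(\tau_i,b_i)$ of distinct pairs. Here $\tau_i$ is a self-dual cuspidal representation of $GL(N_i)$. It has the same type (orthogonal or symplectic) as $\hat H$ if $b_i$ is odd, and the opposite type if $b_i$ is even. The dimension $\sum N_ib_i$ and the determinant of $\psi$ are prescribed by $H$.

The \emph{shape} of $\psi$ is the multiset of the pairs $(N_i,b_i)$. We call $\psi$ \emph{generic} if all $b_i=1$, and \emph{simple generic} if moreover there is only one summand. Put $\hat H_\psi=\prod_i\hat H_i$, where $\hat H_i$ is $SO(N_i)$ or $Sp(N_i)$ according to the type of $\tau_i$.

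By \cite[Theorem 1.5.2]{A}, the discrete spectrum is $\bigoplus_\psi L^2_\psi$. The space $L^2_\psi$ is the sum of $m_\psi$ copies of each $\pi=\otimes\pi_v$ with $\pi_v\in\Pi(\psi_v)$ and $\prod_v\langle\,\cdot\,,\pi_v\rangle=\epsilon_\psi$. We have $m_\psi=2$ if $H$ is even orthogonal and all $N_ib_i$ are even, and $m_\psi=1$ otherwise. The character $\epsilon_\psi$ is trivial if all $b_i$ are odd. The sign condition is empty if $\psi$ is simple generic.

For even orthogonal groups, local representations are taken up to the outer automorphism. We then use only Hecke operators, compact subgroups and sums of $K_\infty$-types which are invariant under it at each place.

\subsection{Recollections on local packets}\label{local}

We need three facts.

(P1) Let $\psi_v=\psi_0\oplus\psi_1\oplus\psi_1^\vee$, where $\psi_0$ is a unitary parameter of a group of the same type as $H$. Let $\pi^{GL}(\psi_1)$ be the representation induced from the representations attached to the irreducible summands of $\psi_1$. In the Grothendieck group,
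$$\sum_{\pi\in\Pi(\psi_v)}\pi=\sum_{\pi_0\in\Pi(\psi_0)}\pi^{GL}(\psi_1)\rtimes\pi_0,$$
and the members coming from $\pi_0$ have characters extending that of $\pi_0$. If $\psi_v$ is generic, its members are the standard modules with Langlands parameter $\psi_v$. If moreover $v$ is finite, they correspond bijectively to the characters of the component group. See \cite[\S1.5, Proposition 2.4.3, \S6.5]{A}.

There is a smallest choice of $\psi_0$. It is the sum, taken once each, of the irreducible summands of $\psi_v$ that have the type of $\hat H$ and odd multiplicity. With this choice, the \emph{family} of $\psi_v$ is the set of parameters obtained by twisting the irreducible summands of $\psi_1$ by characters $|\,|^z$, $z\in\mathbb C$. The families partition the parameters. By (P1), the restriction of $\sum_{\pi\in\Pi(\psi_v)}\pi$ to a compact subgroup depends only on the family.

(P2) Suppose that $v$ is finite, and that $H$ and the Whittaker datum are unramified at $v$. Then $\Pi(\psi_v)$ has a spherical member if and only if $\psi_v$ is trivial on inertia and on Deligne's $SL(2)$. That member is unique and has trivial character \cite[Theorem 1.5.1]{A}, \cite[\S4.1]{T}.

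(P3) Fix a compact open subgroup if $v$ is finite, and a type of the maximal compact subgroup if $v$ is archimedean. Then the parameters whose packet has a unitary member with a fixed vector, respectively containing that type, lie in finitely many families.

For finite $v$, this holds because the restriction of $\psi_v$ to inertia is determined by the Bernstein component of any member \cite[\S4.1]{M1}. The same fact is used in \cite{FL1}. For archimedean $v$, all members have the infinitesimal character of $\psi_v$. The real part of the infinitesimal character is bounded on the unitary representations containing a given type, and (P3) follows. This also shows that the infinitesimal character is $O(T)$ when the eigenvalue is $\le T^2$.

\subsection{The representations $\pi^+$}\label{plus}

Put $b=3$ if $G=Sp(2n)$ and $b=2$ if $G=SO(2n+1)$, and let $s_0=(b-1)/2$. Let $\chi_v$ be a character with $\chi_v^2=1$. Let $\pi_v$ be a standard module of a group of the same type as $G$, with all exponents $<1/2$. Then $\chi_v|\,|^{s_0}\rtimes\pi_v$ is again a standard module. We denote its Langlands quotient by $\pi_v^+$.

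By the Langlands classification, $\pi_v^+$ determines $\pi_v$. It is spherical exactly when $\chi_v$ and $\pi_v$ are.

Consider the standard intertwining operator
$$M_v(s):\chi_v|\,|^s\rtimes\pi_v\longrightarrow\chi_v|\,|^{-s}\rtimes\pi_v.$$
It is a factor of the long intertwining operator of the standard module, so it converges at $s_0$. If $\pi_v$ is irreducible, the other factor is an isomorphism, and the image of $M_v(s_0)$ is $\pi_v^+$. This holds at all places, archimedean or not.

\section{Reduction to one shape}

\subsection{An upper bound for each shape}

\begin{prop}\label{upper}
Fix $H$, a compact open subgroup $K'$, a $K_\infty$-type $\mu$ and a shape. The total multiplicity of $\mu$ in the spaces $(L^2_\psi)^{K'}$, for $\psi$ of this shape and of eigenvalue $\le T^2$, is $O(T^{D(\hat H_\psi)})$.
\end{prop}

By (P2), the parameters that contribute are unramified outside a fixed finite set $S$ of finite places. By (P3), they lie in finitely many families at the places of $S$ and at infinity. By (P1) and (P2), each of them contributes $O(1)$. It remains to show that there are $O(T^{D(\hat H_i)})$ possibilities for each $\tau_i$.

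The representation $\tau_i$ is unramified outside $S$. It lies in finitely many families at the remaining places, and its infinitesimal character is $O(T)$. There are finitely many possibilities for its central character, which settles the case $N_i=1$.

Let $N_i\ge2$. If $N_i$ is odd, twist $\tau_i$ by its central character. Then $\tau_i$ is a simple generic parameter of one of finitely many quasi-split groups $H_i$ with dual group $\hat H_i$. Every member of its packet is automorphic. By (P1), some member has a vector fixed by a given compact open subgroup, with $K_\infty$-type in a given finite set. Its eigenvalue is $O(T^2)$, and distinct $\tau_i$ give distinct representations.

The number of the $\tau_i$ attached to $H_i$ is therefore $O(T^{\dim X_{H_i}})$. This follows from (W) if $H_i$ is semisimple. Otherwise $H_i$ is an anisotropic $SO(2)$, and we are counting characters of a compact abelian Lie group, which gives the same bound. This completes the proof.

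\medskip
If $\psi$ is not simple generic, then $\dim\hat H_\psi<\dim\hat H$ and $\operatorname{rank}\hat H_\psi\le\operatorname{rank}\hat H$. Hence:
\begin{equation}\label{simple}
\text{the parameters that are not simple generic contribute }O(T^{D(\hat H)-1}).
\end{equation}

\subsection{The dominant shape}

From now on $G$, $n$ and $D$ are as in Theorem \ref{main} or Theorem \ref{odd}. We call a parameter of $G$ \emph{dominant} if it has the form
$$\psi=(\chi,b)\boxplus(\phi,1),$$
with $\chi^2=1$ and $\phi$ cuspidal on $GL(2n-2)$. For $G=Sp(2n)$, the representation $\phi$ is orthogonal with central character $\chi$. For $G=SO(2n+1)$ it is symplectic.

\begin{lem}\label{dominant}
If $\psi$ is neither generic nor dominant, then $D(\hat H_\psi)\le D-1$.
\end{lem}

Since $\psi$ is not generic, $\sum N_i\le2n-1$. Hence $\hat H_\psi$ has rank at most $n-1$, and it is enough to compare dimensions.

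Let $G=Sp(2n)$. We must show that $\dim\hat H_\psi<\binom{2n-2}{2}$. Let $2c$ be the sum of the $N_i$ with $b_i$ even. If $c\ge1$, then
$$\dim\hat H_\psi\le\binom{2n+1-4c}{2}+c(2c+1).$$
The right side is convex in $c\in[1,n/2]$. Its values at the endpoints are $\binom{2n-2}{2}-(2n-6)$ and $n(n+1)/2$. Both are less than $\binom{2n-2}{2}$ for $n\ge4$.

If $c=0$, choose $i$ with $b_i\ge3$. If $(N_i,b_i)\ne(1,3)$, then $\sum N_j\le2n-3$, which suffices. If $(N_i,b_i)=(1,3)$, the other summands form an orthogonal parameter of dimension $2n-2$ which is not simple generic. This also suffices.

Let $G=SO(2n+1)$, and let $e$ be the sum of the $N_i$ with $b_i$ even. If $e=0$, then $\sum N_i\le2n-4$. If $e\ge1$, then $\dim\hat H_\psi\le\binom e2+\dim Sp(2n-2e)$. This bound is less than $\dim Sp(2n-2)$ for $e\ge2$. For $e=1$ it is attained only by dominant parameters. This completes the proof.

\section{The residues of the Eisenstein series}

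For a dominant $\psi$, put $\psi^-=(\chi,1)\boxplus(\phi,1)$ if $G=Sp(2n)$, and $\psi^-=(\phi,1)$ if $G=SO(2n+1)$. This is a generic parameter of the group $G^-$ of the same type and of rank $n-1$. Its local exponents are $<1/2$, by the bound of Jacquet and Shalika \cite{JS}. A standard module which is a local component of $L^2_{\psi^-}$ is semisimple, hence irreducible. So $\pi^+=\otimes_v\pi_v^+$ is defined for every irreducible $\pi\subset L^2_{\psi^-}$.

\begin{prop}\label{residue}
(i) If $\psi$ is generic, then $L^2_\psi$ is cuspidal.

(ii) Let $\psi$ be dominant. If $G=SO(2n+1)$ and $L(1/2,\phi\otimes\chi)=0$, then $L^2_\psi$ is cuspidal. In all other cases the residual part of $L^2_\psi$ is isomorphic to $\bigoplus_{\pi\subset L^2_{\psi^-}}\pi^+$.
\end{prop}

Let $\sigma\subset L^2_\psi$ be irreducible and residual. Consider any cuspidal component of one of its constant terms. It has the form
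$$\rho_1|\,|^{x_1}\otimes\cdots\otimes\rho_r|\,|^{x_r}\otimes\pi,\qquad r\ge1,$$
with $\rho_j$ and $\pi$ unitary cuspidal and $x_j$ real. Square-integrability gives $x_1<0$ \cite[I.4.11]{MW2}.

Attach to a parameter $\boxplus(\tau_i,b_i)$ the multiset of the $\tau_i|\,|^y$, for $y=(b_i-1)/2,\dots,-(b_i-1)/2$. Compare Satake parameters and apply the classification theorem of \cite{JS}. The multiset of $\psi$ is then the union of that of $\pi$ and of the pairs $\{\rho_j|\,|^{x_j},\rho_j^\vee|\,|^{-x_j}\}$. Since $x_1\ne0$, this proves (i).

If $\psi$ is dominant, its multiset has no repetition and consists of twists of self-dual representations. So no $x_j$ is zero. It follows that $r=1$, $\rho_1=\chi$, $x_1=-s_0$ and $\pi\subset L^2_{\psi^-}$.

The space $L^2_{\psi^-}$ is cuspidal by (i). We apply Langlands' theory for cuspidal data on a maximal parabolic \cite[IV.3.11, V.3]{MW2}. The residual part of $L^2_\psi$ is the space of residues at $s_0$ of the Eisenstein series induced from $\chi|\,|^s\otimes L^2_{\psi^-}$. The constant term identifies this space with the image of the residue of the global operator $M(s)$.

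Fix $\pi$ and a large finite set of places $\Sigma$. On vectors which are spherical outside $\Sigma$, we have $M(s)=r^\Sigma(s)\bigotimes_{v\in\Sigma}M_v(s)$, where
$$r^\Sigma(s)=\frac{L^\Sigma(s,\phi\otimes\chi)}{L^\Sigma(s+1,\phi\otimes\chi)}\cdot\frac{\zeta_k^\Sigma(s/s_0)}{\zeta_k^\Sigma(s/s_0+1)}.$$
By \ref{plus}, each $M_v(s)$ is holomorphic at $s_0$ with image $\pi_v^+$. The denominators are finite and non-zero at $s_0$, and $\zeta_k^\Sigma(s/s_0)$ has a simple pole there.

For $s_0=1$, the value $L^\Sigma(1,\phi\otimes\chi)$ is finite and non-zero \cite{JS0}. For $s_0=1/2$ the local factors are finite, so $L^\Sigma(1/2,\phi\otimes\chi)$ vanishes exactly when the complete value does. This proves (ii).

\section{Distribution of the parameters}

\subsection{Finite places}\label{finite}

Here $G=Sp(2n)$. Fix a finite set $S$ of finite places, outside which the additive character defining the Whittaker data is unramified. Let $\mathcal X$ be the finite set of characters $\chi$ with $\chi^2=1$ that are unramified outside $S$ and trivial at infinity. For $\chi\in\mathcal X$, let $H_\chi$ be the quasi-split $SO(2n-2)$ attached to $\chi$. Its symmetric space has dimension $D$.

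Let $\Phi_\chi(T)$ be the set of simple generic parameters $\phi$ of $H_\chi$ with the following properties:
\begin{itemize}
\item $\phi$ is unramified at the finite places outside $S$;
\item $\phi_v$ is a sum of characters $|\,|_v^\nu$ at each archimedean place;
\item the eigenvalue of $\phi$ is $\le T^2$.
\end{itemize}
By (P1), the second condition says that $\Pi(\phi_\infty)$ contains a spherical vector. That vector is then unique up to a scalar.

Let $\cC=\prod_{v\in S}\cC_v$ be a product of families of generic parameters of $H_\chi$. It is the quotient of a complex torus by a finite group. Choose a Haar measure on $H_\chi(k_S)$, and let $\mu_{\rm Pl}$ be the Plancherel measure. Give volume $1$ to the hyperspecial subgroups outside $S$. Put
\begin{equation}\label{mass}
\nu_\chi(\cC)=\kappa_D\vol\bigl(H_\chi(k)\backslash H_\chi(\A)\bigr)\int\frac{d\mu_{\rm Pl}(\xi)}{|\Pi(\phi_\xi)|}.
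\end{equation}
The integral is over the tempered representations $\xi$ of $H_\chi(k_S)$ with $\xi(-1)=1$ whose parameter $\phi_\xi$ lies in $\cC$.

\begin{prop}\label{equi}
The number of $\phi\in\Phi_\chi(T)$ with $\phi_S\in\cC$ is $\nu_\chi(\cC)T^D+o(T^D)$. The number with $\phi_S$ in a given proper closed subvariety of $\cC$ is $o(T^D)$.
\end{prop}

Let $f$ be a regular function on $\cC$, extended by zero to the other families. Define a linear form on the Grothendieck group of $H_\chi(k_S)$ by giving it the value $f(\phi_S)/|\Pi(\phi_S)|$ on each standard module with parameter $\phi_S$.

Let $\xi$ be a standard module of a Levi subgroup, with parameter $\phi_M$. By (P1), the representation induced from an unramified twist of $\xi$ is a sum of $|\Pi(\phi_S)|/|\Pi(\phi_M)|$ standard modules, where $\phi_S$ is the induced parameter. The form takes on it the value $f(\phi_S)/|\Pi(\phi_M)|$, which is a regular function of the twist.

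By the trace Paley--Wiener theorem \cite{BDK}, the form is the trace of a function $h_S$. We may assume $h_S$ invariant under the outer automorphisms. Then
$$\sum_{\xi\in\Pi(\phi_S)}\tr\xi(h_S)=f(\phi_S).$$

Complete $h_S$ by the units outside $S$ and apply Proposition \ref{hecke} of the appendix. By (W) and (\ref{simple}), we may replace the cuspidal spectrum by the sum of the $L^2_\phi$ with $\phi$ simple generic. Since $m_\phi=2$, we obtain
$$2\sum_{\phi\in\Phi_\chi(T)}f(\phi_S)=\kappa_D\vol\bigl(H_\chi(k)\backslash H_\chi(\A)\bigr)\bigl(h_S(1)+h_S(-1)\bigr)T^D+o(T^D).$$
By the Plancherel formula, $T^{-D}\sum_\phi f(\phi_S)$ tends to $\int f\,d\nu_\chi$, where $\nu_\chi$ is the measure on $\cC$ defined by (\ref{mass}). Taking $f=1$ gives the first assertion.

The parameters $\phi_S$ that occur are self-dual and belong to unitary generic representations. They therefore lie in the compact set $\cC^1\subset\cC$ of parameters which are isomorphic to their complex conjugate and have exponents of absolute value $\le1/2$. This set also contains the support of $\nu_\chi$.

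If $f$ is regular, so is $\phi_S\mapsto\overline{f(\bar\phi_S)}$. Thus the regular functions restrict to an algebra on $\cC^1$ which is stable under conjugation and separates points. By the Stone--Weierstrass theorem, the measures $T^{-D}\sum_\phi\delta_{\phi_S}$ converge weakly to $\nu_\chi$ on $\cC^1$. The measure $\nu_\chi$ is absolutely continuous on the compact torus of unitary twists, so it gives mass zero to every proper closed subvariety. This completes the proof.

\subsection{Archimedean places}

Let $H$ be $SO(2n-1)$, or a quasi-split $SO(2n-2)$ which is split at infinity. We call an archimedean family \emph{principal} if, at every archimedean place, its members have the form $\bigoplus_i(\eta_i\oplus\eta_i^{-1})$ with characters $\eta_i$.

\begin{lem}\label{arch}
Consider the simple generic parameters of $H$ which are unramified outside $S$, lie in finitely many families at $S$, and lie in a given non-principal family at infinity. The number of those with eigenvalue $\le T^2$ is $o(T^{D(\hat H)})$.
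\end{lem}

Put $d=D(\hat H)$. Choose a neat $K'$ so small that
$$a(\phi):=m_\phi\sum_{\pi_f\in\Pi(\phi_f)}\dim\pi_f^{K'}$$
is positive for all the parameters in question. For an archimedean family $\mathcal A$, let $n_{\mathcal A}(T)$ be the sum of $a(\phi)$ over all simple generic $\phi$ with $\phi_\infty\in\mathcal A$ and eigenvalue $\le T^2$. Let $V_{\mathcal A}$ be the restriction to $K_\infty$ of the sum of the members of $\Pi(\phi_\infty)$, averaged over the outer automorphisms.

By (W) and (\ref{simple}), there is a constant $c$ such that for every $K_\infty$-type $\mu$
$$\sum_{\mathcal A}n_{\mathcal A}(T)\,[V_{\mathcal A}:\mu]=c\,\dim\mu\;T^d+o(T^d).$$
The sum is finite. So every limit point $(x_{\mathcal A})$ of $(T^{-d}n_{\mathcal A}(T))$ satisfies $\sum x_{\mathcal A}V_{\mathcal A}=c\,L^2(K_\infty)$. By induction in stages, the regular representation $L^2(K_\infty)$ is a combination of the $V_{\mathcal A}$ with $\mathcal A$ principal.

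It remains to see that the $V_{\mathcal A}$ satisfy no linear relation, finite or infinite. Each $V_{\mathcal A}$ is a positive combination of representations induced from discrete series of Levi subgroups. Distinct families give non-conjugate inducing data, and these have disjoint sets of lowest $K_\infty$-types \cite[Chapter 6]{V}. In a non-trivial relation, a $K_\infty$-type of minimal norm would thus occur in exactly one term, which is impossible. Hence $x_{\mathcal A}=0$ for non-principal $\mathcal A$. This completes the proof.

\section{The Weyl laws}

\subsection{The symplectic case}\label{constants}

Let $G=Sp(2n)$. Choose $S$ as in \ref{finite}, large enough that $K=K_S\times\prod_{v\notin S}G(\mathcal O_v)$. For a dominant $\psi$, the component groups of $\psi$ and $\psi^-$ have order $2$. They are generated by the element $s$ which acts by $1$ on the first summand and by $-1$ on $\phi$. Both $\epsilon_\psi$ and $\epsilon_{\psi^-}$ are trivial.

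Let $\chi\in\mathcal X$ and let $\cC$ be as in \ref{finite}. Write its members as $\phi_0\oplus\phi_1\oplus\phi_1^\vee$ with $\phi_0$ minimal. Let $[3]$ be the three-dimensional representation of Arthur's $SL(2)$. Put
\begin{align*}
w_\disc(\cC)&=\sum_{\sigma_0\in\Pi(\chi_S[3]\oplus\phi_0),\ \langle s,\sigma_0\rangle=1}\dim\bigl(\pi^{GL}(\phi_1)\rtimes\sigma_0\bigr)^{K_S},\\
w_\res(\cC)&=\sum_{\pi_0\in\Pi(\chi_S\oplus\phi_0),\ \langle s,\pi_0\rangle=1}\dim\bigl(\pi^{GL}(\phi_1)\rtimes\pi_0^+\bigr)^{K_S}.
\end{align*}
These integers do not depend on the twists in $\phi_1$. They vanish for all but finitely many $\cC$.

\begin{thm}\label{formula}
The asymptotic formulas of Theorem \ref{main} hold with
$$c_\res(K)=\sum_{\chi\in\mathcal X}\sum_{\cC}\nu_\chi(\cC)\,w_\res(\cC),\qquad
c_\res(K)+c_\capp(K)=\sum_{\chi\in\mathcal X}\sum_{\cC}\nu_\chi(\cC)\,w_\disc(\cC).$$
\end{thm}

By Proposition \ref{residue}(i), the generic parameters contribute to neither count. By Proposition \ref{upper} and Lemma \ref{dominant}, the other non-dominant parameters contribute $O(T^{D-1})$. So we consider only dominant $\psi$. The eigenvalues of $\psi$ and of $\phi$ differ by a constant, which does not affect the asymptotics.

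We first count the residual forms. By Proposition \ref{residue}(ii), the parameter $\psi$ contributes $\sum_\pi\dim(\pi^+)^{K_\infty K}$, where $\pi$ runs over $L^2_{\psi^-}$. By \ref{plus}, (P1) and (P2), this is zero unless $\chi\in\mathcal X$ and $\phi\in\Phi_\chi(T')$ for some $T'$. In that case the components of $\pi$ outside $S$ must be the spherical ones, and they have trivial character. The contribution is
$$\sum_{\pi_S\in\Pi(\chi_S\oplus\phi_S),\ \langle s,\pi_S\rangle=1}\dim(\pi_S^+)^{K_S}.$$
It is bounded on $\cC$, since $\pi_S^+$ is a quotient of $\chi_S|\,|\rtimes\pi_S$. It vanishes on all but finitely many $\cC$.

Suppose that $\phi_S$ lies outside a suitable proper closed subvariety of $\cC$. By generic irreducibility \cite[Th\'eor\`eme 3.2]{Sa}, the representations
$$\pi^{GL}(\phi_1)\rtimes\pi_0,\qquad\pi^{GL}(\phi_1)\rtimes\pi_0^+,\qquad\chi_S|\,|\times\pi^{GL}(\phi_1)$$
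are then irreducible. The representations of the first kind are the members of the packet. Exchanging the two factors of the third, we get
\begin{equation}\label{commute}
\bigl(\pi^{GL}(\phi_1)\rtimes\pi_0\bigr)^+=\pi^{GL}(\phi_1)\rtimes\pi_0^+.
\end{equation}
The contribution of $\psi$ is thus $w_\res(\cC)$. The two assertions of Proposition \ref{equi} now give the formula for $N_\res(T)$.

Next we count all the $K_\infty K$-fixed vectors in $L^2_\psi$. By (P2) and (P3), only finitely many $\chi$ and finitely many local families occur. If $\chi$ is non-trivial at a real place, the corresponding orthogonal group has a symmetric space of dimension $<D$. The proof of Proposition \ref{upper} then bounds its contribution by $O(T^{D-1})$. By Lemma \ref{arch}, the non-principal families contribute $o(T^D)$.

There remain the parameters with $\chi\in\mathcal X$ and $\phi_v=\bigoplus(\eta_i\oplus\eta_i^{-1})$ at each archimedean place. By (P1), $\Pi(\psi_v)$ consists of the constituents of
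$$\eta_1\times\cdots\times\eta_{n-1}\rtimes\mathbf 1_{SL(2)},$$
and their characters are trivial on $s$. There is a spherical vector exactly when every $\eta_i$ has the form $|\,|_v^\nu$, and it is then unique. By (P1), (P2) and the multiplicity formula, $\psi$ then contributes exactly $w_\disc(\cC)$. Proposition \ref{equi} gives the formula for $N_\res(T)+N_\capp(T)$. This completes the proof.

\subsection{Positivity of the constants}

We prove the remaining assertions of Theorem \ref{main}.

Take $\chi=1$, and let $\cC$ be the family with $\phi_0=0$ and $\phi_1$ a sum of unramified characters. Then $\nu_1(\cC)>0$. The representation $\pi_0^+$ is the trivial representation of $SL(2)$. So $\pi^{GL}(\phi_1)\rtimes\pi_0^+$ is induced from a character that is trivial on all compact subgroups, and it has a $K_S$-fixed vector. Hence $c_\res(K)>0$ for every $K$.

If $k=\Q$ and $K=G(\hat\Z)$, take $S=\emptyset$. Then $\mathcal X=\{1\}$ and $w_\res=w_\disc=1$. Thus $c_\capp(K)=0$ and $c_\res(K)=\kappa_D\vol(H(\Q)\backslash H(\A))$. Since $-1\in H(\Z)$ acts trivially on $X_H$, this volume is $\frac12\vol(H(\Z)\backslash X_H)$.

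Finally we produce cusp forms, by a change of local component modelled on \cite{HPS}. Choose $S$ and $\chi\in\mathcal X$, together with a place $u\in S$ at which $\chi_u$ is unramified and non-trivial and the additive character is unramified. By (\ref{mass}) there is a $\cC$ with $\nu_\chi(\cC)>0$ which is unramified at $u$. At this place $\phi_0=1\oplus\chi_u$, and we have two packets.
\begin{itemize}
\item The packet $\Pi(\chi_u\oplus\phi_0)$ of $SL(2)$ has two members. Only the spherical one has character trivial on $s$.
\item The packet $\Pi(\chi_u[3]\oplus\phi_0)$ of $Sp(4)$ is the Aubert dual of a discrete series packet. It has four members, with distinct characters \cite[\S7.1]{A}, \cite{AGIKMS}. So it has a non-spherical member $\sigma_0$ with $\langle s,\sigma_0\rangle=1$.
\end{itemize}

Let $\phi\in\Phi_\chi(T)$, with $\phi_S\in\cC$ outside a suitable proper closed subvariety. Let $\pi\subset L^2_{\psi^-}$ be the member whose local characters are all trivial. Then $\pi^+$ occurs in $L^2_\psi$, and $\pi_u^+$ is spherical, so it has trivial character. Replace $\pi_u^+$ by $\pi^{GL}(\phi_1)\rtimes\sigma_0$. By the multiplicity formula, the resulting representation $\sigma$ still occurs in $L^2_\psi$.

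Suppose that $\sigma$ were residual. Then $\sigma\simeq\pi'^+$ with $\pi'\subset L^2_{\psi^-}$, and $\pi'_v=\pi_v$ for $v\ne u$. The multiplicity formula forces $\langle s,\pi'_u\rangle=1$, so $\pi'=\pi$. This is absurd, since $\sigma_u$ is not spherical. Hence $\sigma$ is cuspidal.

By (\ref{commute}), $\sigma_S$ has a fixed vector under a compact open subgroup independent of $\phi$. Proposition \ref{equi} then gives $c_\capp(K)\ge\nu_\chi(\cC)>0$ for all sufficiently small $K$. This ends the proof of Theorem \ref{main}.

\subsection{The odd orthogonal case}

We prove Theorem \ref{odd}. The upper bound follows from Propositions \ref{upper} and \ref{residue}(i) and Lemma \ref{dominant}.

Let $k=\Q$ and $K=G(\hat\Z)$. The asymptotics of $|\mathcal F(T)|$ follow from Proposition \ref{hecke} and (\ref{simple}). As before, only the dominant parameters matter, and now $\chi=1$. By Lemma \ref{arch} we may assume that $\phi_\infty$ is principal.

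By (P1) and (P2), the packet of $\psi$ has an everywhere spherical member exactly when the packet of $\phi$ does. That member is unique and its local characters are trivial. The character $\epsilon_\psi$ is given by the root number $\epsilon(1/2,\phi)$. This equals $1$, because each $\phi_v$ is a sum of characters $|\,|^{\pm\nu}$. So $L^2_\psi$ contains exactly one spherical line. By Proposition \ref{residue}(ii), this line is residual if $L(1/2,\phi)\ne0$ and cuspidal otherwise. This completes the proof.

\subsection{Comments}

The hypothesis $n\ge4$ matters in Lemma \ref{dominant}. For $Sp(4)$ and $Sp(6)$, the shape $\{(2,2),(2n-3,1)\}$ has an exponent at least as large as the dominant shape, and central values enter its constant terms.

By Theorem \ref{odd}, a Weyl law for the residual spectrum of $SO(2n+1)$ in level one, with the constant of $|\mathcal F(T)|$, is equivalent to the non-vanishing of $L(1/2,\pi)$ for a set of density one in $\mathcal F(T)$. We do not know how to prove this. We have also treated only the trivial $K_\infty$-type, and the method gives no remainder term.

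\section{Appendix: the Weyl law with Hecke operators}

Let $H$ be as in (W), with centre $Z$, and put $d=\dim X_H$. Let $E_T$ be the space of $K_\infty$-fixed cusp forms of eigenvalue $\le T^2$.

\begin{prop}\label{hecke}
For $h\in C_c^\infty(H(\A_f))$,
$$\tr(h\mid E_T)=\kappa_d\vol\bigl(H(k)\backslash H(\A)\bigr)\sum_{z\in Z(k)}h(z)\;T^d+o(T^d).$$
\end{prop}

Choose a neat $K'$ under which $h$ is bi-invariant, and put $Y=H(k)\backslash H(\A)/K_\infty K'$. Let $(\varphi_j)$ be an orthonormal basis of the cusp forms on $Y$, made of eigenfunctions of the invariant differential operators, with Laplace eigenvalues $\lambda_j$. Put $e_T(x)=\sum_{\lambda_j\le T^2}|\varphi_j(x)|^2$.

\subsection{The mass in the cusps}

The following estimate is close to those of \cite{D}.

\begin{lem}\label{tight}
For every $\varepsilon>0$ there is a compact set $C\subset Y$ such that $\limsup_{T\to\infty}T^{-d}\int_{Y\setminus C}e_T\le\varepsilon$.
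\end{lem}

View $H$ as a $\Q$-subgroup of some $SL(N)$, and choose a Euclidean structure on $\mathbb R^N$ compatible with the Cartan decomposition. The manifold $Y$ is covered, with bounded multiplicity, by finitely many Siegel sets, each taken modulo a neat arithmetic group $\Gamma$. A point of such a set has the form $x=ag$, where $g$ is bounded, $a$ lies in the maximal $\Q$-split torus, and $y_\alpha:=\alpha(a)\gg1$ for all simple roots $\alpha$. The volume element in $a$ is $\prod_{\beta>0}\beta(a)^{-1}d^\times y$, the roots being counted with multiplicity.

A cusp form $\varphi$ has mean zero along the unipotent radical of the maximal parabolic attached to $\alpha$. The orbits of this radical are copies of a fixed compact nilmanifold, with lengths contracted by a factor $O(y_\alpha^{-1})$. The Poincar\'e inequality gives
$$\int_{y_\alpha>R}|\varphi|^2\ll R^{-2}\int_Y|\nabla\varphi|^2.$$
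By (W), the integral of $e_T$ over the region $\max y_\alpha>AT$ is therefore $O(A^{-2}T^d)$.

For the other points we use a pointwise bound. If $\eta$ is small, averaging over balls of radius $\eta/T$ multiplies each $\varphi_j$ with $\lambda_j\le T^2$ by a scalar of modulus $\ge1/2$. Bessel's inequality gives $e_T(x)\ll T^dn_T(x)$, where $n_T(x)$ is the number of $\gamma\in\Gamma$ which move $x$ by at most $2\eta/T$.

For such a $\gamma$, write $u=x^{-1}\gamma x=k_0\exp W$ with $k_0\in K_\infty$ and $\|W\|\ll1/T$. The characteristic polynomial of $u$ has integer coefficients, and its roots have modulus $1+O(1/T)$. For large $T$, Kronecker's theorem and neatness show that $u$ is unipotent. In the Hilbert--Schmidt norm we then have
$$\|u-1\|^2=\|u\|^2-N=\tr e^{2W}-N\ll T^{-2}.$$
So $\log\gamma$ lies in a fixed rational lattice, and in the image under $\operatorname{Ad}(a)$ of a ball of radius $O(1/T)$. Counting in each root space gives $n_T(x)\ll\prod_{\beta>0}(1+\beta(a)/T)$.

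For fixed $A$ and large $T$, the integral of $e_T$ over the region $R<\max y_\alpha\le AT$ is thus
$$\ll T^d\int\prod_{\alpha\text{ simple}}(y_\alpha^{-1}+T^{-1})\,d^\times y\ll T^d\Bigl(\frac1R+\frac{\log AT}{T}\Bigr).$$
Taking $A$ and $R$ large proves the lemma.

\subsection{Proof of Proposition \ref{hecke}}

Let $p_t$ be the heat kernel of $Y$ and let $p_t^0$ be its cuspidal part, both multiplied by $(4\pi t)^{d/2}$. The kernels $p_t^0$ and $p_t-p_t^0$ are positive semi-definite. As $t\to0$, we have $p_t(x,x)\to1$ locally uniformly, and $p_t(x,y)\to0$ for $x\ne y$.

By (W), $\int_Yp_t^0(x,x)\,dx\to\vol Y$. By Lemma \ref{tight} and partial summation, the part of this integral outside a large compact set is uniformly small. It follows that $p_t(x,x)-p_t^0(x,x)\to0$ in $L^1_{\rm loc}(Y)$.

A double coset $K'gK'$ is given by two finite coverings $q_1,q_2:Y_g\to Y$. The trace on cusp forms of its product with $(4\pi t)^{d/2}e^{-t\Delta}$ is
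$$\int_{Y_g}p_t^0(q_2y,q_1y)\,dy.$$
Apply the Cauchy--Schwarz inequality to the two positive kernels. Up to an arbitrarily small error, we may restrict the integral to a compact set and replace $p_t^0$ by $p_t$.

If $q_1=q_2$ on a connected component, then $K'gK'$ is represented, up to conjugation, by an element of $H(k)$ acting trivially on $X_H$. Such an element is central, because $H$ is quasi-split. So if $g\notin Z(k)K'$, the two maps differ almost everywhere, and the integral tends to $0$ by dominated convergence. If $g\in Z(k)K'$, the correspondence is the identity, and the integral tends to $\vol Y$.

Since $\vol Y\cdot\vol K'=\vol(H(k)\backslash H(\A))$, we have shown that
$$(4\pi t)^{d/2}\sum_je^{-t\lambda_j}\langle h\varphi_j,\varphi_j\rangle\longrightarrow\vol\bigl(H(k)\backslash H(\A)\bigr)\sum_{z\in Z(k)}h(z).$$
By linearity we may assume $h$ self-adjoint. After adding a multiple of the identity, we may assume it positive. Karamata's theorem then gives the proposition.

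\end{document}
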